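# Temporal deontic STIT logic is 2EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that multi-agent STIT logic with Since, Until and agents' obligations is decidable over arbitrary branching time, and is 2EXPTIME-complete. This settles the open decision problems for Lorini's logic T-STIT and for van Berkel and Lyon's logic TDS. The result also holds for the original semantics, in which all histories count and Horty's dominance ought is computed from real utilities of histories. As a consequence, the many-agent logic of the achievement stit is decidable.

## 1. Introduction

STIT theory describes agents who make choices in branching time [2, 12]. Most decision procedures for it, including the proof search of Lyon and van Berkel [15], treat a single moment. Those authors point out that decidability remains open for temporal extensions.

### Previous results

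- **Without tense.** Many-agent STIT is decidable (Xu, see [2]) and NEXPTIME-complete [1]. It remains decidable with the dominance ought [16, 15]. Operators for arbitrary coalitions make it undecidable [11].
- **With tense, over arbitrary time.** Lorini [14] axiomatized T-STIT, whose Kripke semantics amounts to selecting a bundle of histories [7]. Van Berkel and Lyon [3] axiomatized its deontic extension TDS and explicitly left the decidability of both logics open.
- **With time of order type ω.** Boudou and Lorini [4] proved 2EXPTIME-completeness without obligations. Rong and Ding [18] proved decidability for a future-only bundled logic in which obligations are given by sets of permitted choices.
- **Without agents.** Decidability over arbitrary trees goes back to Burgess [5] for bundles, and to Gurevich and Shelah [10] for all histories with atoms depending only on moments. These proofs pass through nonelementary theories.
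- **The achievement stit.** Xu axiomatized the one-agent logic [22] and proved it decidable under the "refref" assumption [21].

### New results

We determine the complexity of the temporal deontic logic with no assumption of discreteness, well-foundedness or countability. We cover the Kripke semantics, the semantics with all histories, and Horty's utilitarian semantics. We also decide the many-agent achievement stit. I know of no earlier elementary upper bound over arbitrary trees even without agents.

The proof translates satisfiability into a game of transfinite length. Its two main steps are a bound on the length of winning strategies (Section 6) and a finite-state condition that captures the existence of real utilities (Sections 4 and 7). The first uses composition and homogeneity arguments in the tradition of [19, 10]. Related games of ordinal length are studied in [8].

## 2. Models and theorems

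Let $Ag=\{1,\dots,n\}$ with $n\ge1$. Formulas are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf S\,\varphi\mid\Box\varphi\mid[i]\varphi\mid[Ag]\varphi\mid\otimes_i\varphi .$$

A *tree* is a nonempty strict partial order of *moments* in which the predecessors of each moment form a chain. As in [14, 3], there are no maximal moments. A *history* is a maximal chain. A *route* is a nonempty downward closed chain without a last element, so every history is a route.

A **general model** has a tree, an indexed family of routes covering it, and a valuation of atoms at pairs $m/h$ with $m\in h$. Let $H_m$ consist of the routes through $m$. At each $m$ the model also has:

- for each agent $i$, a partition of $H_m$ into *choices*, such that any selection of one choice per agent has nonempty intersection;
- a partition of $H_m$ into *joint choices*, refining all these partitions, such that routes sharing a moment later than $m$ lie in the same joint choice;
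- for each agent, a nonempty set of *ideal* choices.

A subset of $H_m$ *guarantees* $\psi$ if $\psi$ holds at $m/h$ for all its members $h$. At $m/h$:

- $\Box\psi$, $[i]\psi$ and $[Ag]\psi$ say that $\psi$ is guaranteed by, respectively, $H_m$, the $i$-choice containing $h$, and the joint choice containing $h$;
- $\otimes_i\psi$ says that all ideal choices of $i$ guarantee $\psi$;
- $\alpha\,\mathsf U\,\beta$ says that, along $h$, $\beta$ holds at some later moment and $\alpha$ holds strictly in between. The operator $\mathsf S$ is its mirror image.

Put $\mathsf F\psi=\top\mathsf U\psi$ and $\mathsf P\psi=\top\mathsf S\psi$. The duals of $\mathsf F,\mathsf P,\Box$ are $\mathsf G,\mathsf H,\Diamond$.

A model is **exact** if its joint choices are the intersections of one choice per agent. An exact model is **bundled** if its routes are distinct histories, and **complete** if they are precisely all the histories.

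A **utilitarian model** [12] is a complete model with a real number $\mathrm{Val}(h)$ for each history, in place of ideal choices. For sets of histories, write $C\le C'$ if no value in $C$ exceeds any value in $C'$. For choices of $i$, write $K\preceq K'$ if $K\cap Z\le K'\cap Z$ for every intersection $Z$ of one choice per other agent. Write $K\prec K'$ if moreover $K'\not\preceq K$. Horty's clause is:

> $\otimes_i\psi$ holds iff for every choice $K$ not guaranteeing $\psi$ there is $K'\succ K$ such that $K'$ and all $K''\succeq K'$ guarantee $\psi$.

**Theorem A.** Satisfiability is 2EXPTIME-complete over each of the classes of general, exact, bundled, complete and utilitarian models. In particular, TDS and T-STIT are 2EXPTIME-complete. For the last four classes the result also holds if each agent has at most $k\ge1$ choices at each moment.

The upper bounds allow $n$ (in unary) and $k$ (in binary) to be part of the input. The lower bound uses only $\mathsf F,\mathsf P,\Box$.

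**Theorem B.** A formula with a complete (respectively, utilitarian) model has one with at most continuum many moments in which every history is countable.

**Theorem C.** The many-agent logic of the achievement stit, defined in Section 10, is decidable in 2EXPTIME.

We do not treat Horty's conditional, group or ought-to-be operators.

### The Kripke semantics

A TDS frame [3] has equivalence relations $R_{Ag}\subseteq R_i\subseteq R_\Box$ satisfying independence of agents, and a nonempty set of ideal $R_i$-classes in each $R_\Box$-class. It also has a serial transitive relation $R_G$ that is linear towards past and future, is disjoint from $R_\Box$, and satisfies $R_G\circ R_\Box\subseteq R_{Ag}\circ R_G$.

Take the $R_\Box$-classes as moments. Put $m<m'$ if some world of $m$ precedes some world of $m'$. The frame conditions then give every world of $m'$ exactly one predecessor in $m$, and all these predecessors are $R_{Ag}$-equivalent. So the moments form a tree, the $R_G$-lines give routes, and we obtain a general model with the same truth conditions. Conversely, the pairs $m/h$ of a general model form a TDS model.

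Thus TDS is the logic of general models, with tense restricted to $\mathsf G,\mathsf H$. Likewise T-STIT, which has $R_{Ag}=\bigcap_iR_i$ and no obligations, is the logic of exact models.

### Real utilities change the logic

Take one agent. Let $\lambda=\otimes_1p\wedge\neg\Box p$ and $\nu=\bot\mathsf U\top$, and consider

$$\lambda\wedge\Box\mathsf G\lambda\wedge\Box\big(\nu\wedge\mathsf G\nu\wedge\mathsf F\neg(\bot\mathsf S\top)\big).$$

This has a complete model on the binary sequences of length less than $\omega+\omega$. The agent chooses the next bit, the bit 1 is ideal, and $p$ says that the next bit is 1.

It has no utilitarian model. At each moment from the point of evaluation on, $\lambda$ supplies two choices $K\prec K'$, and we can pick an immediate successor within each. This generates a binary tree. Each of its branches is followed by a further moment, at which $\lambda$ makes the values nonconstant. We would obtain continuum many disjoint nonempty open intervals of reals.

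### Conventions

Fix a class of models and a formula $\varphi$. Let $\ell$ be the number of subformulas plus $n$, plus $\log k$ if there is a bound. For general models we assume $n\ge2$. This loses nothing, because an agent not mentioned in $\varphi$ can be added to or removed from a general model.

## 3. A finite monoid

Take two new atoms, *live* and *mark*. They are used only in the utilitarian case, and are false everywhere in the other cases. A *type* is a set of subformulas of $\varphi$ and new atoms that respects $\neg$ and $\wedge$. A *word* is a map from a linear order, possibly empty or uncountable, to types. Its *marks* are the positions containing *mark*.

The *value* $\mu(w)$ of a word records:

1. for each subformula $\theta$ of the form $\alpha\mathsf U\beta$ or $\alpha\mathsf S\beta$, the first-order theory up to quantifier rank 3 of the order with predicates $\alpha,\beta,\theta$;
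2. the same for the order with the predicate $\varphi$;
3. whether the number of marks is zero, finite and positive, or infinite; whether there is a live position; and whether some live position is preceded by infinitely many marks.

Let $M$ be the set of values and $N=|M|$. Each component has a fixed finite range, so $N\le2^{O(\ell)}$.

A word is *accepted* if its types obey the truth clauses for $\mathsf U$ and $\mathsf S$, and no live position is preceded by infinitely many marks. This depends only on its value. Let $\mathrm{Acc}\subseteq M$ be the set of accepted values.

The value of a concatenation, indexed by any linear order, depends only on the sequence of values of its factors. For components 1 and 2 this is the usual composition of Ehrenfeucht–Fraïssé strategies, and for component 3 it is immediate. Thus $M$ has an associative product for arbitrary linearly ordered families. So does its power set $\mathcal S$, with

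$$\prod_j a_j=\Big\{\prod_j s_j: s_j\in a_j\Big\}.$$

This product is monotone for inclusion.

If $u$ assigns a set of types to each point of a linear order, a *selection* of $u$ is a word $w$ with $w(x)\in u(x)$ for all $x$. Let $[u]\in\mathcal S$ be the set of values of selections. The map $u\mapsto[u]$ preserves all products. We also use the bracket for a single type or a single set of types.

Call $X$ *faithful* to $w$ if $\mu(w|_{I\cap X})=\mu(w|_I)$ for every interval $I$ with endpoints in $X\cup\{\pm\infty\}$.

**Lemma 1.** For each word there are countably many finitary functions on its domain such that every set closed under them is faithful.

*Proof.* Take Skolem functions, including constants, for the labelled order. Add functions that choose from each interval, given its endpoints, a live position preceded in that interval by infinitely many marks, if there is one. A closed set is an elementary substructure. It therefore preserves the first-order theories of the intervals and the infinitude of definable sets. The added functions preserve the last item of component 3. ∎

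Write $a\le_J b$ if $a\in\mathcal S b\mathcal S$. The associated equivalence classes are the *$J$-classes*. We use the standard stability property of finite monoids: if $ab$ is $J$-equivalent to $a$, then $a\in ab\mathcal S$, and symmetrically.

**Lemma 2.** Let $(a_\alpha)_{\alpha<\lambda}$ be a sequence in $\mathcal S$ of limit length, and let $a[\alpha,\beta)$ denote its product over $[\alpha,\beta)$. If all $a[\alpha,\beta)$ with $\alpha<\beta<\lambda$ lie in one $J$-class $J$, then $a[0,\lambda)\subseteq a[0,\omega)$.

*Proof.* First let $\beta\le\lambda$ have cofinality $\omega$. We show $a[0,\beta)=a[0,\omega)$ by the usual conjugacy argument. Ramsey's theorem gives

$$a[0,\omega)=se^\omega,\qquad a[0,\beta)=uf^\omega,$$

where $e,f\in J$ are idempotent, $s,u\in J$ are products of initial segments, $se=s$ and $uf=u$.

One of these initial segments extends the other. Stability therefore gives $u=sx_0$ and $s=uy_0$ for some $x_0,y_0$. It also gives $e\in\mathcal Ss$ and $f\in\mathcal Su$. Put $x=ex_0f$ and $y=fy_0e$. Then $sx=u$ and $uy=s$. From $sxy=s$ we get $xy=exy=e$, and similarly $yx=f$. Hence

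$$uf^\omega=sx(yx)^\omega=s(xy)^\omega=se^\omega .$$

Now suppose that $\lambda$ has uncountable cofinality. An element of $a[0,\lambda)$ is $\mu(w)$ for a concatenation $w$ of words $w_\alpha$ with $\mu(w_\alpha)\in a_\alpha$. It suffices to find $\beta<\lambda$ of cofinality $\omega$ such that the first $\beta$ factors also have product $\mu(w)$. This is clear if the factors are eventually empty.

Otherwise take a countable faithful set $X$ closed under a function that sends each position into a later factor. Its downward closure consists of the first $\beta$ factors, for some $\beta<\lambda$ of cofinality $\omega$. Cut this initial segment at an increasing $\omega$-sequence cofinal in $X$. Each piece has the same value as its restriction to $X$. So the segment has value $\mu(w|_X)=\mu(w)$. ∎

The *depth* of $a\in\mathcal S$ is the largest $r$ for which there are idempotents $e_1>_J\dots>_Je_r\ge_Ja$. It is at least 1, and a factor of $a$ has no greater depth than $a$.

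**Lemma 3.** All depths are at most $(N^2+N+2)/2$.

*Proof.* Jecker [13] shows that, in a finite monoid, the longest strict $J$-chain of idempotents has the size of the largest submonoid isomorphic to some $(\{1,\dots,r\},\max)$. He proves that this size is $(N^2+N+2)/2$ for the monoid of binary relations on $N$ points. The map $a\mapsto\{(s,st):s\in M,\ t\in a\}$ embeds $\mathcal S$ in that monoid. ∎

## 4. Describing one moment

### From utilities to marks

**Lemma 4.** At each moment of a utilitarian model, each agent $i$ has a set $O_i$ of choices and a map $f_i$ from all its choices to $O_i$ such that:

- $f_i$ fixes $O_i$ pointwise, and $K\prec f_i(K)$ for $K\notin O_i$;
- for each subformula $\psi$, $\otimes_i\psi$ holds iff all members of $O_i$ guarantee $\psi$.

*Proof.* The relation $\preceq$ is transitive because joint choices are nonempty. Let $U_\psi$ be the set of $K$ such that $K$ and all $K''\succeq K$ guarantee $\psi$. It is upward closed.

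Suppose $\otimes_i\psi$ holds and $K\notin U_\psi$. Then $K$ or some $K''\succeq K$ fails to guarantee $\psi$. By Horty's clause and transitivity, a member of $U_\psi$ strictly dominates $K$.

Let $O_i$ be the intersection of the finitely many $U_\psi$ for which $\otimes_i\psi$ holds. Moving up into these sets one after another defines $f_i$. If $\otimes_i\psi$ holds, all members of $O_i$ guarantee $\psi$. Conversely, if they all do, then $f_i(K)$ witnesses Horty's clause, since $O_i$ is upward closed. ∎

We call the members of $O_i$ ideal. Make *live* true at $m/h$ iff some choice at $m$ is not ideal.

For a set $C$ of histories, let $C^\circ$ be the open interval between the infimum and the supremum of its values. Fix an enumeration of $\mathbb Q$. At a live moment $m$ there is a strict dominance, so $H_m^\circ$ is nonempty. Let $q(m)$ be its first rational. Make *mark* true at $m/h$ iff $m$ is live and $q(m)\notin C^\circ$, where $C$ is the joint choice containing $h$.

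Suppose $m/h$ is marked and $m'>m$ is a live moment of $h$. Then $H_{m'}\subseteq C\subseteq H_m$, so $q(m')$ comes strictly later than $q(m)$ in the enumeration. Since marked positions are live, only finitely many marks precede any live position of $h$.

Consequently, in every class of models, **the word $w_h$ of true types along a route $h$ is accepted**.

### Tables

A *table* $\tau$ consists of:

- finite nonempty sets $A_i$, subsets $O_i\subseteq A_i$ of *ideal* elements, and maps $f_i:A_i\to O_i$ fixing $O_i$ pointwise;
- a nonempty set $\tau(c)$ of types for each *cell* $c\in\prod_iA_i$.

We require the following for all $t\in\tau(c)$. A subformula $\Box\psi$, $[i]\psi$, $[Ag]\psi$ or $\otimes_i\psi$ belongs to $t$ iff $\psi$ belongs to every type of every cell $c'$ that satisfies, respectively, no condition, $c'_i=c_i$, $c'=c$, or $c'_i\in O_i$.

Write $c\sqsubset c'$ if $c\ne c'$ and $c'_i\in\{c_i,f_i(c_i)\}$ for all $i$. This is a strict partial order. In the utilitarian case we also require:

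> **(U)** In each cell, either all types contain *mark* (the cell is *marked*) or none does. No two unmarked cells are comparable. If some cell is marked, all types in the table contain *live*.

Under (U), a table with a nonideal element has a marked cell, so all its types are live.

**Lemma 5.** Let $C$ be a joint choice at a moment $m$ of a model. There is a table in which every cell carries the set of true types of some joint choice at $m$, and some cell carries that of $C$. It satisfies $|A_i|\le2^{O(\ell)}$, and $|A_i|\le k$ if choices are bounded by $k$.

*Proof.* Use the maps $f_i$ of Lemma 4 in the utilitarian case. Otherwise use any retractions onto the ideal choices. If choices are bounded, take the actual choices as the table. Only (U) then needs checking, which is done in the last paragraph.

In the unbounded case, the *profile* of a choice records which subformulas it guarantees and whether it is ideal. The *kind* of $K$ is the pair of profiles of $K$ and $f_i(K)$, numbered 0 and 1.

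A *cube* consists of choices $K_1,\dots,K_n$ and, for each $e\in\{0,1\}^n$, a joint choice

$$C_e\subseteq\bigcap_i f_i^{e_i}(K_i),$$

where $f_i^0$ is the identity. By independence, each tuple $\vec\kappa$ of occurring kinds is realized by a cube.

Choose cubes $B_0,\dots,B_{p-1}$, with $p\le2^{O(\ell)}$, as follows. One contains $C$. For every agent $i$, kind $\kappa$, bit $b$ and subformula $\psi$ missing from profile $b$ of $\kappa$, one has $K_i$ of kind $\kappa$ and has some $C_e$ with $e_i=b$ that fails to guarantee $\psi$. To find this cube, take a route in $f_i^b(K_i)$ falsifying $\psi$, and use its choices for the other agents.

Let $B(\vec\kappa,s)$ be $B_s$ if that cube realizes $\vec\kappa$, and any cube realizing $\vec\kappa$ otherwise.

Let $A_i$ consist of the triples $(\kappa,z,b)$, where $\kappa$ is a kind of agent $i$, $z\in\mathbb Z_p$ and $b\in\{0,1\}$. Give this triple profile $b$ of $\kappa$, and make it ideal if that profile says so. A nonideal triple has $b=0$, and we map it to $(\kappa,z,1)$. Label the cell $((\kappa_i,z_i,e_i))_i$ with the true types of $C_e$ in the cube $B(\vec\kappa,\sum_i z_i)$. This use of modular sums is standard; see [18].

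We claim that $\psi$ belongs to all types of all cells with $i$-th coordinate $a$ iff $\psi$ is in the profile of $a$. Each such cell comes from a joint choice inside an actual choice with that profile, which gives one direction. For the other, if $n\ge2$, choose the remaining coordinates to select the witnessing cube. If $n=1$, the model is exact and the cell already represents a whole choice.

The profiles in $A_i$ are exactly the profiles of actual choices, and likewise for ideal ones. The claim therefore gives the conditions for $\Box$, $[i]$ and $\otimes_i$. The condition for $[Ag]$ is immediate.

Finally, consider (U). Its first and last clauses follow from the definitions of the new atoms. Cells $c\sqsubset c'$ represent joint choices $C',C''$, where $C''$ arises by replacing some nonideal $K_i$ with $f_i(K_i)$. In the unbounded case this holds because both cells use the same cube. Making the replacements one at a time gives $C'\le C''$. So $q(m)$ cannot lie in both open intervals, and one of the cells is marked. ∎

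From now on, tables obey the size bound of Lemma 5. They can be listed in doubly exponential time.

## 5. The game

For $P\in\mathcal S$, put $\mathrm{Res}(P)=\{s\in M:Ps\cap\mathrm{Acc}\ne\emptyset\}$.

The players are Builder and Challenger. The set of positions is $V=\mathcal S\times\mathcal S$. In a position $(P,Q)$, the set $P$ holds values available for the past, and $Q$ holds acceptable values for a future. The initial position $v_0$ has $P=\{1\}$, and its $Q$ consists of the values of accepted words in which $\varphi$ occurs.

In a round starting at $(P,Q)$, Builder plays a *spine*. This is a nonempty countable linear order without a last element, with a table $\tau_x$, a cell $c_x$ and an element $a_x\in\mathcal S$ at each point $x$. With $u(x)=\tau_x(c_x)$, it must satisfy

$$[u]\cap Q\ne\emptyset,\qquad a_x\subseteq[u|_{<x}]\ \text{ for all }x. \tag{1}$$

Challenger picks a point $x$, any cell $c$ of $\tau_x$, and a type $t\in\tau_x(c)$. The *label* of the round is $a_x[\tau_x(c)]$. The next position is

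$$\big(Pa_x[\tau_x(c)],\ \mathrm{Res}(Pa_x[t])\big).$$

After a limit number of rounds, let $P$ be the product of all labels. The position is then $\lim(P):=(P,\mathrm{Res}(P))$. The play is *finished* if $P$ meets $\mathrm{Acc}$, and continues otherwise.

Builder *survives* if he has a strategy that supplies a move after every finite play following it. He *wins* if he has a strategy that supplies a move after every unfinished play following it, and the lengths of these plays are bounded by an ordinal.

**Proposition 6.** If $\varphi$ has a model in the class under consideration, Builder survives. In the complete and utilitarian cases, he wins.

*Proof.* Let $u_h(m)$ be the set of true types of the joint choice of $h$ at $m$. Builder maintains a route $h$ and a proper initial segment $D$ of it such that

$$P=[u_h|_D],\qquad \mu(w_h|_{h\setminus D})\in Q.$$

He starts with $D=\emptyset$ and a route on which $\varphi$ holds somewhere.

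Put $L=h\setminus D$. For $x\in L$, put $a_x=[u_h|_{L_{<x}}]$. For each $s\in a_x$, choose a selection $w_{x,s}$ on $L_{<x}$ with value $s$. By Lemma 1 and a closure in $\omega$ steps, there is a countable $X\subseteq L$ faithful to $w_h|_L$ such that $X\cap L_{<x}$ is faithful to $w_{x,s}$ for all $x\in X$ and $s\in a_x$. In particular, $X$ is nonempty and has no last element.

Builder plays $X$ with these $a_x$, and with the tables and cells given by Lemma 5 for the joint choices of $h$. Faithfulness gives (1).

Suppose Challenger picks $(x,c,t)$. Builder takes a route $h'$ of type $t$ in the joint choice represented by $c$, and puts $D'=\{y:y\le x\}$. The routes $h,h'$ share $x$, so $u_{h'}$ and $u_h$ agree before $x$. This gives the first invariant. The second holds because $w_{h'}$ is accepted and its restriction to $D'$ has value in $Pa_x[t]$.

At a limit in a complete or utilitarian model, let $D$ be the union of the earlier segments, and let $h$ be a history containing $D$. Each earlier route shares with $h$ a moment beyond its own segment, so its joint choices on that segment agree with those of $h$. The product of the labels is therefore $P=[u_h|_D]$.

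If $D=h$, then $P$ contains $\mu(w_h)$ and the play is finished. Otherwise the invariants hold again. The segments strictly increase, so the lengths of plays are bounded. ∎

**Proposition 7.** If Builder survives, $\varphi$ has a bundled model. If he wins, it has a complete model. Both respect the bound on choices, if there is one.

*Proof.* Use the finite plays following his strategy in the first case, and all plays following it in the second.

The moments are the pairs $(\pi,x)$, where $\pi$ is an unfinished play and $x$ is a point of the spine played after $\pi$. Each spine keeps its order. In addition, $(\pi,x)<(\pi',x')$ if $\pi'$ properly extends $\pi$ and, in the round after $\pi$, Challenger picked a point $y\ge x$. This defines a tree in which any two moments have a common lower bound.

The *past* of a play is the chain formed by its spines, each taken up to and including Challenger's point. Each unfinished play gives a *spine history*, consisting of its past followed by the next spine. These are maximal chains and cover the tree. In the first case we take them as the bundle.

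In the second case, the remaining histories are exactly the pasts of finished plays. Indeed, the plays occurring in a maximal chain are linearly ordered by extension. If there is a last one, the chain is its spine history. Otherwise the chain is the past of their union, which is finished by maximality.

At a moment $m=(\pi,x)$, a history takes one of the following *directions*. It either continues along the spine, and we assign it the cell $c_x$, or leaves by a *side direction* given by a challenge $(x,c,t)$, and we assign it $c$. Define choices by the coordinates of cells, and take the ideal choices from $\tau_x$. Every cell is used, so agents are independent. Histories sharing a later moment take the same direction at $m$, and hence lie in the same joint choice.

Along a history $h$, let $u_h$ list the type sets of its cells. By (1), the label of each round is contained in the bracket of the corresponding piece of $u_h$. We can therefore choose an accepted selection $r_h$ of $u_h$ as follows.

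- For a finished play, use $P\cap\mathrm{Acc}\ne\emptyset$.
- For a spine history, take a selection of the spine with value in $Q$, and extend it to the past using the definition of $Q$. For the first spine, the selection contains $\varphi$ somewhere. For a spine following a challenge $(x,c,t)$, the selection can be taken to have type $t$ at $x$.

It follows that the types $r_h(m)$ of the histories in a cell $c$ are exactly the members of $\tau_x(c)$.

Make an atom true at $m/h$ iff it belongs to $r_h(m)$. By induction, the same equivalence holds for all subformulas. The temporal steps use acceptance, and the modal steps use the table conditions. Hence $\varphi$ is satisfied. ∎

## 6. Winning strategies can be made short

Order $V$ and $\mathcal S\times V$ by componentwise inclusion. A *target* is an upward closed subset of $\mathcal S\times V$. For a target $X$, the set $a^{-1}X=\{(b,v):(ab,v)\in X\}$ is a target that grows with $a$.

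Let $\mathrm{Force}_0(v,X)$ mean that Builder has a spine at $v$ for which every challenge produces a pair (label, next position) in $X$.

Let $\mathrm{Force}_{j+1}(v,X)$, where $v=(P,Q)$, mean that Builder wins the following auxiliary game, starting from $v^0=v$.

- At step $i<\omega$, he names a target $Y$ with $\mathrm{Force}_j(v^i,Y)$. Challenger picks $(a_i,v^{i+1})\in Y$. A player unable to move loses.
- Builder wins as soon as $(a_0\cdots a_i,v^{i+1})\in X$.
- He wins an infinite play with product $a=\prod_i a_i$ iff $Pa$ meets $\mathrm{Acc}$ or $(a,\lim(Pa))\in X$.

By induction, $\mathrm{Force}_j(v,X)$ is monotone in $v$ and $X$. It implies $\mathrm{Force}_{j+1}(v,X)$, by taking $Y=X$.

A second induction shows what these relations mean in the original game. If $\mathrm{Force}_j(v,X)$ holds, then from $v$ Builder can play so that, after at least one and at most $\omega^j$ rounds, either the play is finished or the pair (product of the new labels, current position) is in $X$. For the induction step he concatenates the strategies for the targets named in the auxiliary game.

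In particular, $\mathrm{Force}_j(v_0,\emptyset)$ gives a winning strategy whose plays have at most $\omega^j$ rounds. The main step is the converse.

**Proposition 8.** If Builder wins, then $\mathrm{Force}_d(v_0,\emptyset)$ holds for $d=N^2+N+2$.

*Proof.* Fix a winning strategy. Call the plays following it *nodes*, ordered by extension. Every nonempty chain of nodes has a supremum, and every node extends to a finished one. Write $\mathrm{pos}(y)$ for the position at $y$, and $\langle x,y\rangle$ for the product of the labels from $x$ to $y$.

A *front* above an unfinished node $x$ is an antichain $F$ of nodes strictly above $x$ such that every finished node above $x$ is at or above a member of $F$. A node $y\ge x$ is *interior* if it is not at or above any member of $F$. Let $\mathrm{Out}(x,F)$ be the upward closure of

$$\{(\langle x,y\rangle,\mathrm{pos}(y)):y\in F\text{ unfinished}\}.$$

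**Claim.** If $\langle y,z\rangle$ has depth at most $r$ for all interior $y<z$, then $\mathrm{Force}_{2r}(\mathrm{pos}(x),\mathrm{Out}(x,F))$.

The proposition follows from the claim and Lemma 3, with $x$ the empty play and $F$ the set of finished nodes.

We prove the claim by induction on $r$. If $r=0$, the only interior node is $x$. Then $F$ consists of its children, and the claim holds.

Let $r>0$. Define targets

$$W_0=\mathrm{Out}(x,F),\qquad W_{i+1}=W_i\cup\{(a,v):\mathrm{Force}_{2r-1}(v,a^{-1}W_i)\}.$$

They stabilize after finitely many steps at a target $W$. Call $y\ge x$ *good* if it is finished or $(\langle x,y\rangle,\mathrm{pos}(y))\in W$. All members of $F$ are good. Call an interior node *bad* if it is not good.

It suffices to show that there are no bad nodes. For then all children of $x$ are good, and Builder can open the auxiliary game by naming $W$. Whenever the accumulated pair $(a,v)$ lies in $W_{i+1}\setminus W_i$, he names $a^{-1}W_i$. He reaches $W_0$ in finitely many steps.

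Suppose, then, that there is a bad node.

*Step 1: a homogeneous region.* Every bad node has a bad child, since otherwise a single round would show it to be good. For bad $y$, let $B_y$ be the set of $z\ge y$ such that all nodes from $y$ to $z$, inclusive, are bad. Put

$$E_y=\{\langle z,z'\rangle:z<z'\text{ in }B_y\}.$$

Choose $y$ with $E_y$ minimal under inclusion, and write $B=B_y$ and $E=E_y$. Then $E_z=E$ for every $z\in B$.

From any $z\in B$, we can climb within $B$ through an occurrence of each element of $E$ in turn. Hence there is a least $J$-class $J$ among those meeting $E$, and

$$\text{every }z\in B\text{ has some }z'>z\text{ in }B\text{ with }\langle z,z'\rangle\in J. \tag{2}$$

Iterating (2) and applying Ramsey's theorem shows that $J$ contains an idempotent. Its depth is at most $r$. So all elements of $E\setminus J$ have depth at most $r-1$.

*Step 2: limits are good.* Let $y=z_0<z_1<\cdots$ lie in $B$, with all $\langle z_i,z_{i+1}\rangle\in J$. We show that the supremum $z_\omega$ is good.

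If it is not, it lies in $B$. Continue the sequence transfinitely, using (2) at successors and suprema at limits. Since the lengths of plays are bounded, there is a first limit $\lambda$ with $z_\lambda\notin B$. All nodes from $y$ up to but excluding $z_\lambda$ are bad, so $z_\lambda$ is interior or in $F$. It is therefore good.

For $\alpha<\beta<\lambda$, the product $\langle z_\alpha,z_\beta\rangle$ lies in $E$ and has a factor in $J$, so it lies in $J$. Lemma 2 gives

$$\langle y,z_\lambda\rangle\subseteq\langle y,z_\omega\rangle .$$

Both nodes have limit length, so also $\mathrm{pos}(z_\lambda)\subseteq\mathrm{pos}(z_\omega)$. Meeting $\mathrm{Acc}$ and belonging to $W$ are upward closed conditions. Thus $z_\omega$ is good after all.

*Step 3: the induction hypothesis.* For $z\in B$, let $F_z$ consist of the minimal $z'>z$ such that $z'$ is good or $\langle z,z'\rangle\in J$. This is a front, and its interior lies in $B$.

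If $z'<z''$ are interior to $F_z$, then $\langle z',z''\rangle$ is a factor of $\langle z,z''\rangle\in E\setminus J$. So it has depth at most $r-1$. By induction,

$$\mathrm{Force}_{2r-2}(\mathrm{pos}(z),\mathrm{Out}(z,F_z)). \tag{3}$$

*Step 4: the contradiction.* We show that $\mathrm{Force}_{2r-1}(\mathrm{pos}(y),\langle x,y\rangle^{-1}W)$ holds. In the auxiliary game, Builder keeps a node $z\in B$, initially $y$. The accumulated product will contain $\langle y,z\rangle$, and the current position will contain $\mathrm{pos}(z)$.

He names $\mathrm{Out}(z,F_z)$, which is legal by (3) and monotonicity. Challenger's reply contains $(\langle z,z'\rangle,\mathrm{pos}(z'))$ for some unfinished $z'\in F_z$. If $z'$ is good, Builder has won. Otherwise $z'\in B$ and $\langle z,z'\rangle\in J$, and he continues with $z'$.

In an infinite play, the supremum of these nodes is good by Step 2, so he wins by monotonicity. Hence $y$ is good, a contradiction. ∎

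## 7. Constructing real utilities

Take a winning strategy whose plays have at most $\omega^d$ rounds, and the model built from it in Proposition 7. The ordinal $\omega^d$ is countable, so we can fix positive numbers $\varepsilon_\alpha$, for $\alpha<\omega^d$, with sum at most $1/4$.

Distribute $\varepsilon_\alpha$ among the countably many moments of each spine played in round $\alpha$. Each moment gets a weight $\varepsilon(x)>0$. Writing $\varepsilon(D)$ for the total weight of $D$, we have $\varepsilon(h)\le1/4$ for every history $h$.

**Proposition 9.** If the tables satisfy (U), the histories can be given values in $[0,1]$ so that Horty's clause agrees everywhere with the clause for ideal choices.

*Proof.* Call a cell *ideal* if all its coordinates are. A *peak* is a side direction in an ideal cell. Peaks have *height* $n+1$. The height of any other direction is the number of ideal coordinates of its cell.

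Fix a history $h$. Its marks are the moments at which its cell is marked. They are live and $r_h$ is accepted, so they form a sequence $x_1<x_2<\cdots$ of order type at most $\omega$.

We define a closed interval $I(h,D)$ for each initial segment $D$ of $h$. Put $I_0=[0,1]$. Suppose that $I_j=[l,r]$ is defined and that $D$ contains exactly $j$ marks. Let $D'$ be the part of $D$ after $x_j$, or all of $D$ if $j=0$. Let $D''$ consist of the moments of $D'$ at which $h$ does not take a peak. Put

$$I(h,D)=\big[\,l+(r-l)\varepsilon(D'),\ \ r-(r-l)\varepsilon(D'')\,\big].$$

If the next mark $x=x_{j+1}$ exists, let $[a,b]=I(h,h_{<x})$ and $\delta=(r-l)\varepsilon(x)$. The bound on weights gives $a+\delta<b-\delta$.

Call a marked cell *low* if it is $\sqsubset$-below an unmarked cell, and *high* otherwise. Select $[a,a+\delta]$ if the cell of $h$ at $x$ is low, and $[b-\delta,b]$ if it is high. Cut the selected interval into $n+2$ equal closed pieces, numbered $0,\dots,n+1$ from the left. Let $I_{j+1}$ be the piece numbered by the height of $h$'s direction at $x$.

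If $D$ contains infinitely many marks, put $I(h,D)=\bigcap_jI_j$, which is a single point.

These intervals decrease as $D$ grows. They depend only on $D$ and the directions taken at its moments. Let $\mathrm{Val}(h)$ be the right endpoint of $I(h,h)$.

Now fix a moment $x$. All histories through it have the same marks before it. If there are infinitely many, these histories all have the same value. Also, $x$ is not live, so all choices are ideal by (U). Both clauses then make $\otimes_i\psi$ equivalent to $\Box\psi$.

Otherwise let $[a,b]$ be the common interval $I(h,h_{<x})$, and define $\delta$ as above. We prove three facts about the cells at $x$.

**(i) If $c\sqsubset c'$, then $c\le c'$.** An unmarked direction receives the interval $[a+\delta,b-\delta]$, or $[a+\delta,b]$ if it is a peak. The cell $c$ has no peaks, and its directions have smaller height than those of $c'$.

- If $c$ is unmarked, then $c'$ is marked and high, because unmarked cells are incomparable.
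- If $c$ is high, so is $c'$, and the heights order their intervals.
- If $c$ is low, either $c'$ is low and the heights order their intervals, or the intervals of $c'$ lie in $[a+\delta,b]$.

In each case the required inequality follows.

**(ii) Every cell contains a history with value less than $b$.** Take a side direction in the cell and the spine history that follows it. Choose a point $y$ of the new spine with no mark before it on that spine. At $y$ the history does not take a peak, so its right endpoint strictly decreases.

**(iii) In an ideal cell the values have supremum $b$.** Let $\eta>0$. Challenger takes a peak in this cell. Taking a peak never changes the right endpoint, because a marked ideal cell is high.

In each later round $\alpha$, while only finitely many marks have occurred, she picks a point $y$ so early that the part of the spine before $y$ has no marks and has weight less than $\eta\varepsilon_\alpha$. This is possible because the marks are well ordered and the weights are summable. She takes a peak at $y$.

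The right endpoint drops by less than $\eta\varepsilon_\alpha$ in that round, and it is continuous at limits. Once infinitely many marks have occurred it stays fixed, and she plays arbitrarily. The finished play gives a history with value at least $b-\eta$.

Let $K$ be an ideal choice of $i$ and $K'$ any choice of $i$. Fix ideal choices for all other agents. By (ii) and (iii), $K\not\preceq K'$. If instead $K$ is nonideal, then (i) gives $K\preceq f_i(K)$, and so $K\prec f_i(K)$.

Thus no ideal choice is even weakly dominated, and every other choice is strictly dominated by an ideal one. Horty's clause holds exactly when all ideal choices guarantee $\psi$. ∎

Propositions 6–9 now give:

> Over general, exact or bundled models, $\varphi$ is satisfiable iff Builder survives. Over complete or utilitarian models, with the corresponding tables, $\varphi$ is satisfiable iff $\mathrm{Force}_d(v_0,\emptyset)$.

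They also prove **Theorem B**. Plays have length at most $\omega^d$, spines are countable, and each round offers countably many challenges.

## 8. The algorithm

We use the following standard results; see [9].

1. Monadic second-order properties of the labelled infinite binary tree are recognized by parity tree automata [17].
2. Emptiness of a two-way alternating parity tree automaton with $q$ states is decidable in time $2^{\mathrm{poly}(q)}$ times a polynomial in the size of its alphabet and transition table [20].
3. A Büchi word automaton with $q$ states has an equivalent deterministic parity automaton with $2^{\mathrm{poly}(q)}$ states and $\mathrm{poly}(q)$ priorities.
4. Any condition on which of $q$ colours occur infinitely often can be converted to a parity condition, using deterministic memory of size $2^{\mathrm{poly}(q)}$ and $O(q)$ priorities.
5. The nested fixed-point algorithm solves a parity game with $Z$ Builder vertices and $q$ priorities using $(Z+1)^{O(q)}$ tests of the form "can Builder force the next such vertex into this set?"

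**Computing $M$.** Every countable linear order embeds in the infinite binary tree under the infix order. We encode countable words by labelled binary trees, using blanks for unused nodes.

Each possible value of one component of $\mu$ is a monadic second-order property of the encoding, since finiteness is definable in the binary tree. It is therefore recognized by one of a fixed finite set of automata. By a product construction and result 4, each tuple $s$ of component values is recognized by a nondeterministic parity tree automaton $\mathcal A_s$ with $2^{\mathrm{poly}(\ell)}$ states.

By Lemma 1, $s\in M$ iff $\mathcal A_s$ is nonempty. Binary products, $\omega$-powers and acceptance are computed componentwise from fixed finite tables.

**Deciding $\mathrm{Force}_0(v,X)$.** Encode a spine in the same way, with labels $(\tau_x,c_x,a_x)$. The alphabet is doubly exponential. That all challenges lead into $X$ is a restriction on individual labels. A fixed automaton checks that the order is nonempty and has no last element.

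By guessing types while running $\mathcal A_s$, an automaton checks that a subtree has a selection of value $s$. This handles the first condition of (1).

For the second, an alternating automaton visits every nonblank node $x$ and every $s\in a_x$. The part of the order before $x$ is a finite concatenation of single nodes and full subtrees, found along the path from $x$ to the root. The automaton walks up this path, guesses a value for each piece, and checks that their product is $s$. It verifies each guess for a subtree by launching the automaton just described.

The result is a two-way alternating automaton with $2^{\mathrm{poly}(\ell)}$ states. By result 2, $\mathrm{Force}_0$ is decidable in doubly exponential time.

Builder survives iff $v_0$ belongs to the greatest fixed point of

$$Z\mapsto\{v:\mathrm{Force}_0(v,\mathcal S\times Z)\}.$$

Since $|V|=4^N$, this too is decidable in doubly exponential time.

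**Deciding $\mathrm{Force}_{j+1}$ from $\mathrm{Force}_j$.** For each $s\in M$, the sequences $(a_i)_{i<\omega}$ with $s\in\prod_i a_i$ are recognized by a Büchi automaton with $\mathrm{poly}(N)$ states. It guesses elements $s_i\in a_i$ and a factorization with values $t,e,e,\dots$ such that $te^\omega=s$. Ramsey's theorem shows that this is correct.

Determinize these $N$ automata and run them together. The infinite product is determined by which of $\mathrm{poly}(N)$ colours recur. By result 4, the condition on infinite auxiliary plays is recognized by a deterministic parity automaton with $2^{\mathrm{poly}(N)}$ states and $\mathrm{poly}(N)$ priorities.

The auxiliary game thus becomes a parity game. Its Builder vertices record a position, the finite product so far and an automaton state, and there is a winning sink. Each test in result 5 is one query to $\mathrm{Force}_j$: use the largest target all of whose members lead into the given set.

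So a query to $\mathrm{Force}_{j+1}$ costs $2^{\mathrm{poly}(N)}$ time and as many queries to $\mathrm{Force}_j$. There are only $d=N^2+N+2$ levels. Hence $\mathrm{Force}_d$ needs $2^{\mathrm{poly}(N)}$ queries to $\mathrm{Force}_0$, and the total time is $2^{2^{\mathrm{poly}(\ell)}}$. This proves the upper bounds of Theorem A.

## 9. The lower bound

Consider the following problem. The input consists of $r\ge1$ in unary, a finite alphabet $\Gamma$ with $\gamma_0\in\Gamma_0\subseteq\Gamma$, a relation $R\subseteq\Gamma^2$, and a nonempty list $\mathrm{Succ}(\gamma)$ of subsets of $\Gamma$ for each letter $\gamma$. The question is whether some $\Gamma$-labelled tree of height $\omega$ satisfies these conditions:

- the root has label $\gamma_0$, and nodes of depth less than $2^r$ have labels in $\Gamma_0$;
- a node labelled $\gamma$ has, for each $\Delta\in\mathrm{Succ}(\gamma)$, a child labelled in $\Delta$;
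- the labels of a node and any descendant at distance $2^r$ are related by $R$.

This is 2EXPTIME-hard by the standard encoding of alternating exponential-space machines [6]. Branches spell successive configurations of length $2^r$. A letter records a window of three tape symbols, end-of-row flags, the transition that produced the row, and whether a universal state has occurred in it. The letters of $\Gamma_0$ spell the initial row. The lists check overlaps of windows and demand both transitions after a universal row. The relation $R$ aligns rows and checks transitions. We use a machine that always halts, forbid rejecting states, and repeat accepting configurations forever.

To reduce this problem to satisfiability, represent each letter $\gamma$ and each of the bits $b_0,\dots,b_r$ by a formula $\Box p$ with its own atom. These depend only on the moment. The first $r$ bits form an *address*, intended to be the depth modulo $2^r$. The bit $b_r$ records that depth $2^r$ has been reached. Let $g_j$ be a Boolean formula of polynomial size giving the next value of $b_j$.

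Take further atoms $z,y_0,\dots,y_{r-1}$. Define

$$
\begin{aligned}
\mathit{eq}&=\textstyle\bigwedge_{j<r}(y_j\leftrightarrow b_j),\\
\mathit{const}&=\textstyle\bigwedge_{j<r}\big((y_j\wedge\mathsf Hy_j)\vee(\neg y_j\wedge\mathsf H\neg y_j)\big),\\
\mathrm{Next}\,\psi&=\Diamond\big(\mathsf F(z\wedge\psi)\wedge\neg\mathsf{FF}z\big),\\
\mathrm{Prev}\,\psi&=\Diamond\big(\mathsf P(z\wedge\psi)\wedge\neg\mathsf{PP}z\big),\\
\mathrm{Last}\,\psi&=\Diamond\big(\mathit{eq}\wedge\mathit{const}\wedge\mathsf P(\mathit{eq}\wedge z\wedge\psi)\wedge\neg\mathsf P(\mathit{eq}\wedge\mathsf Pz)\big).
\end{aligned}
$$

Suppose $\psi$ depends only on the moment. In any general model, the last three formulas imply that $\psi$ holds at, respectively, an immediate successor, the immediate predecessor, and the latest earlier moment with the current address.

Let $\Theta$ say that exactly one letter holds, together with all the following implications:

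$$
\begin{aligned}
&\gamma\to\mathrm{Next}\Big(\bigvee\Delta\wedge\bigwedge_{j\le r}\big((b_j\to\mathrm{Prev}\,g_j)\wedge(\neg b_j\to\mathrm{Prev}\,\neg g_j)\big)\Big)\qquad(\Delta\in\mathrm{Succ}(\gamma)),\\
&\neg b_r\to\bigvee\Gamma_0,\\
&b_r\wedge\gamma\to\mathrm{Last}\bigvee\{\gamma':(\gamma',\gamma)\in R\}.
\end{aligned}
$$

The reduction outputs $\gamma_0\wedge\bigwedge_j\neg b_j\wedge\Theta\wedge\Box\mathsf G\Theta$, which has polynomial size.

If this holds at a moment of a general model, then $\Theta$ holds there and at all later moments. Following the witnesses for $\mathrm{Next}$ gives a tree of immediate successors with correct counters. From depth $2^r$ on, $\mathrm{Last}$ refers to the ancestor at distance $2^r$. So this tree is a solution.

Conversely, take a finitely branching solution and duplicate children throughout, so that infinitely many histories pass through every node. Interpret letters and bits as intended.

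There are countably many pairs $(m,m')$ in which $m'$ is a child of $m$, its parent, or its ancestor at distance $2^r$. Assign distinct histories to these pairs, each passing through both nodes of its pair. On the history for $(m,m')$, make $z$ true only at $m'$, and let the $y_j$ constantly spell the address of $m$.

This supplies all required witnesses. The three defined operators occur only positively, so the remaining valuation is irrelevant. With one choice per agent and constant utility, we obtain a model in each of our classes. **Theorem A** is proved. ∎

## 10. The achievement stit

A *model with instants* [2] is a complete model in which any two moments have a common lower bound, together with a partition of the moments into *instants*. Each history meets each instant exactly once, and all histories meet the instants in the same order.

For a history $h'$, let $m(h')$ be its moment in the instant of $m$. The formula $[i\ \mathrm{astit}:\psi]$ holds at $m/h$ iff there is a witness $w<m$ such that:

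- $\psi$ holds at $m(h')/h'$ for every $h'$ in the $i$-choice of $h$ at $w$;
- $\psi$ fails at $m(h')/h'$ for some $h'\in H_w$.

The language of Theorem C has these operators, the Boolean connectives, $\Box$, $[i]$ and $[Ag]$, but no tense operators. Agents may make infinitely many choices in a bounded interval.

*Proof of Theorem C.* Let $e=\Box q$ for a new atom $q$, and put $\iota=e\wedge\mathsf H\neg e\wedge\mathsf G\neg e$. Define a translation that commutes with the other connectives and has

$$[i\ \mathrm{astit}:\psi]^*=\mathsf P\big([i]\mathsf F(e\wedge\psi^*)\wedge\neg\Box\mathsf F(e\wedge\psi^*)\big).$$

The number of subformulas grows linearly. By the bound of Section 8, it suffices to show that $\varphi$ has a model with instants iff

$$\varphi^*\wedge\Box\iota\wedge\mathsf H\Box\mathsf F\iota$$

has a complete model. From left to right, make $q$ true exactly on the instant of evaluation.

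Conversely, take the complete model and the weights from the start of Section 7. Every history passes through the moment of evaluation or an earlier one, so it contains exactly one $e$-moment. Define

$$\rho(x)=\begin{cases}\varepsilon(\{y:y\le x\})-1&\text{if $x$ precedes an $e$-moment},\\0&\text{if $x$ is an $e$-moment},\\\varepsilon(\{y:y\le x\})&\text{if $x$ follows an $e$-moment}.\end{cases}$$

This map is strictly increasing.

Form a new tree from the pairs $(h,t)$ with $t\in\mathbb R$, ordered by $t$ along each $h$. Identify $(h,t)$ and $(h',t)$ if $h=h'$, or if $h,h'$ share a moment $x$ with $\rho(x)\ge t$. An old moment $x\in h$ embeds as $(h,\rho(x))$.

We check that every maximal chain is the copy of an old history. If old moments are cofinal in the chain, extend them to an old history, whose copy contains the chain. Otherwise the chain has a point $(h,t_0)$ with no old moment of the chain at or above it. Let $(h',t)$ be a later point of the chain with $h'\ne h$. Then $h,h'$ share some $x$ with $\rho(x)\ge t_0$. The choice of $t_0$ forces $\rho(x)>t$, so $(h',t)$ is identified with $(h,t)$. The chain is thus the copy of $h$.

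The histories through an old moment are unchanged, as is the relation of being undivided there. Keep the old choices and valuation, and give each agent a single choice at every new moment. The sets with constant $t$ are instants, and instant 0 consists of the $e$-moments.

A moment at which $i$ has a single choice cannot be a witness for $i$. By induction, therefore, $\psi$ holds at a point of instant 0 iff $\psi^*$ held there in the old model. So $\varphi$ is satisfied. ∎

## References

1. P. Balbiani, A. Herzig, N. Troquard. Alternative axiomatics and complexity of deliberative STIT theories. *J. Philos. Logic* 37, 2008.
2. N. Belnap, M. Perloff, M. Xu. *Facing the Future*. Oxford University Press, 2001.
3. K. van Berkel, T. Lyon. A neutral temporal deontic STIT logic. *LORI*, 2019. arXiv:1907.03265.
4. J. Boudou, E. Lorini. Concurrent game structures for temporal STIT logic. *AAMAS*, 2018.
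5. J. Burgess. Logic and time. *J. Symbolic Logic* 44, 1979.
6. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
7. R. Ciuni, E. Lorini. Comparing semantics for temporal STIT logic. *Logique et Analyse* 61, 2018.
8. J. Cristau, F. Horn. Graph games on ordinals. *FSTTCS*, 2008.
9. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
10. Y. Gurevich, S. Shelah. The decision problem for branching time logic. *J. Symbolic Logic* 50, 1985.
11. A. Herzig, F. Schwarzentruber. Properties of logics of individual and group agency. *Advances in Modal Logic* 7, 2008.
12. J. Horty. *Agency and Deontic Logic*. Oxford University Press, 2001.
13. I. Jecker. A Ramsey theorem for finite monoids. *STACS*, 2021. arXiv:2101.05895.
14. E. Lorini. Temporal STIT logic and its application to normative reasoning. *J. Applied Non-Classical Logics* 23, 2013.
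15. T. Lyon, K. van Berkel. Proof theory and decision procedures for deontic STIT logics. *JAIR* 81, 2024. arXiv:2402.03148.
16. Y. Murakami. Utilitarian deontic logic. *Advances in Modal Logic* 5, 2004.
17. M. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. AMS* 141, 1969.
18. S. Rong, Y. Ding. A discrete-time temporal deontic STIT logic based on interpreted systems. arXiv:2510.22175, 2025.
19. S. Shelah. The monadic theory of order. *Ann. of Math.* 102, 1975.
20. M. Vardi. Reasoning about the past with two-way automata. *ICALP*, 1998.
21. M. Xu. Decidability of stit theory with a single agent and refref equivalence. *Studia Logica* 53, 1994.
22. M. Xu. On the basic logic of STIT with a single agent. *J. Symbolic Logic* 60, 1995.
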